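\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cont}{\mathfrak{c}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title[Specht polynomials and limits of orbits]{Symmetric ideals, Specht polynomials and limits of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
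We determine which Specht polynomials belong to an arbitrary ideal that is stable under permutations of the variables. Such an ideal contains the Specht ideal of shape $\lambda$ if and only if its zero scheme contains no limit of orbits of a type dominated by $\lambda$. This holds for all $\lambda$ in characteristic $0$, and exactly for the $p$-regular $\lambda$ in characteristic $p$. For generators of fixed degree it comes with a degree bound that is linear in the number of variables. Over every field and for every $\lambda$, we also characterize the leading forms that force the inclusion. As applications, we obtain a degree principle over algebraically closed fields and answer a question of Debus and Kretschmer on invariant Hilbert schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $p\geq 0$, and let the symmetric group $S_n$ permute the variables of $\K[X]=\K[X_1,\ldots,X_n]$. The ideals stable under this action are called symmetric. Basic examples are the Specht ideals $I^{\spe}_\lambda$, indexed by the partitions $\lambda$ of $n$. The Specht ideals inside a symmetric ideal $I$ constrain both the zeros of $I$ and the representations occurring in $\K[X]/I$.

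Moustrou, Riener and Verdure \cite[Theorem 2]{MRV} gave a sufficient condition for such an inclusion: if $I$ contains a polynomial of degree $d$ whose leading form involves at most $n-d$ variables, then each monomial of this form yields a Specht ideal contained in $I$. Their theorem has been extended to hyperoctahedral groups \cite{DMRV} and recently to several sets of variables \cite{ERV}, each time under a similar sparsity assumption. In characteristic $0$, it is also known that a \emph{homogeneous} symmetric ideal contains $I^{\spe}_\lambda$ exactly when it is not contained in the Tanisaki ideal of $\lambda$. This follows by apolarity from work of Bergeron and Garsia \cite{BG}, see \cite{Hai} and \cite[Section 3.2]{DK}. For an inhomogeneous ideal that test needs the leading forms of all its elements, so it cannot be run on generators.

Here we give a necessary and sufficient condition, with no assumption on $I$. The ideals of the orbits of type $\mu$ and their limits form a family $J_\mu(a)$, with one parameter $a_i\in\Kb$ for each part of $\mu$. Theorem~\ref{thm:main} says that
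\[
I^{\spe}_\lambda\subset I\iff I\not\subset J_\mu(a)\ \text{ for all }\mu\trianglelefteq\lambda\text{ and all }a,
\]
provided that $p=0$ or that no part of $\lambda$ is repeated $p$ times. The right hand side can be checked on generators. For the remaining $\lambda$ it is sufficient but not necessary, and we prove that no test by ideals of bounded codimension can replace it. For all $\K$ and all $\lambda$, we obtain the optimal form of the theorem of \cite{MRV}: a leading form forces the inclusion if and only if it lies outside the Tanisaki ideal, see Theorem~\ref{thm:leading}.

The criterion is effective. If $I$ is generated in degree at most $d$, with $d\geq3$, the Specht polynomials it provides can be written in terms of the generators with a loss of at most $d^{d+1}n$ in degree, see Theorem~\ref{thm:degree}. In particular, an inconsistent symmetric system has a Nullstellensatz certificate of degree linear in $n$, whereas the sharp bound for general systems is $d^n$ \cite{Kol}. We also obtain an analogue of the degree principle of Timofte \cite{Tim,Rie} over algebraically closed fields, without the sparsity required in \cite{MRV}, see Section~\ref{ssec:points}. Finally, we prove that the invariant Hilbert scheme of a permutation module $M^\lambda$ is an affine space, as asked in \cite{DK}, see Section~\ref{ssec:hilb}.

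The family $J_\mu(a)$ itself is known. It comes from the equivariant cohomology of Springer fibers \cite{AH,PR}. Freitas and Mukhin \cite{FM} study it over $\mathbb{C}$ and relate it to local Weyl modules, whose universal property \cite{CP} is close in spirit to Theorem~\ref{thm:main}. Since we need the family over any ring, we construct it directly. Our proofs use the monomials of Garsia and Procesi \cite{GP}, a theorem of Haiman and Woo \cite{MOY}, and an argument of James \cite{Jam}.

The plan is the following. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:limits} studies limits of orbits. The main theorems are proved in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Appendix~\ref{app} treats the partitions with $p$ equal parts.

\section{Notation and preliminary results}\label{sec:prelim}

Throughout, $\Kb$ is an algebraic closure of $\K$, and $L$ is a commutative ring. We write $e_r(S)$ for the $r$th elementary symmetric polynomial in the variables $X_j$, $j\in S$, and $e_r$ when $S=\{1,\ldots,n\}$. The \emph{leading form} of a polynomial is its homogeneous component of highest degree. Monomials are ordered lexicographically, with $X_1>\cdots>X_n$.

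\subsection*{Partitions and tableaux}

A partition $\lambda\vdash n$ has length $\len(\lambda)$ and dual partition $\lambda^\perp$. We write $\mu\trianglelefteq\lambda$ if $\mu_1+\cdots+\mu_k\leq\lambda_1+\cdots+\lambda_k$ for all $k$, and $\mu\lhd\lambda$ if moreover $\mu\neq\lambda$. We set $b(\lambda)=\sum_i(i-1)\lambda_i$, so that $\mu\lhd\lambda$ implies $b(\mu)>b(\lambda)$. The \emph{type} of a point of $\K^n$ is the partition formed by the multiplicities of its coordinates.

\begin{definition}
A partition is \emph{$p$-regular} if $p=0$, or if each of its nonzero parts occurs fewer than $p$ times.
\end{definition}

A $\lambda$-tableau $T$ is a bijective filling of the diagram of $\lambda$ with $1,\ldots,n$. It is \emph{standard} if its rows and columns increase. We denote by $r_T(k)$ the index of the row containing $k$, and by $C_T\subset S_n$ the group preserving each column. With $\epsilon$ the signature, we put
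\[
X^T=\prod_{k=1}^nX_k^{r_T(k)-1},\qquad \kappa_T=\sum_{\sigma\in C_T}\epsilon(\sigma)\sigma .
\]

\subsection*{Specht ideals}

\begin{definition}
The \emph{Specht polynomial} of $T$ is $\spe_T=\kappa_TX^T$. It is the product of the $X_k-X_j$ over all pairs with $j$ above $k$ in a column of $T$. The \emph{Specht ideal} $I^{\spe}_\lambda$ is generated by the Specht polynomials of shape $\lambda$, and $I^{\spe}_{\lhd\lambda}=\sum_{\mu\lhd\lambda}I^{\spe}_\mu$.
\end{definition}

For $P\in\Z[X]$ the polynomial $\kappa_TP$ is alternating under $C_T$, so that
\[
\kappa_TP=\spe_T\cdot\,\partial_TP
\]
with $\partial_TP\in\Z[X]^{C_T}$. By extension of scalars we get a map $\partial_T\colon L[X]\to L[X]^{C_T}$. It is $L[X]^{C_T}$-linear and homogeneous of degree $-b(\lambda)$.

We will use two known results.
\begin{enumerate}
\item[(S1)] Over a field, the Specht polynomials of shape $\lambda$ all vanish at a point of type $\mu$ if and only if $\mu\not\trianglelefteq\lambda$ \cite[Corollary 1]{MRV}.
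\item[(S2)] Let $\mathcal F$ be a set of partitions of $n$ which is closed downwards for $\trianglelefteq$. The Specht polynomials with shape in $\mathcal F$ form a Gr\"obner basis, for every monomial order, of the ideal of the points of $\Q^n$ whose type is not in $\mathcal F$. This is due to Haiman and Woo, see \cite[Theorem 1.1]{MOY}.
\end{enumerate}

\subsection*{Tanisaki ideals and Garsia--Procesi monomials}

\begin{definition}
For $0\leq k\leq n$, let $t_k(\lambda)=\lambda^\perp_1+\cdots+\lambda^\perp_k-k$. The \emph{Tanisaki ideal} $J_\lambda$ \cite{Tan} is generated by all $e_r(S)$ with $|S|=n-k$ and $r>t_k(\lambda)$.
\end{definition}

Thus $J_{(1^n)}=\langle e_1,\ldots,e_n\rangle$. If $\mu\trianglelefteq\lambda$, then $t_k(\mu)\geq t_k(\lambda)$, hence $J_\mu\subset J_\lambda$.

\begin{definition}
For $1\leq i\leq\len(\lambda)$, let $\lambda^{(i)}\vdash n-1$ be obtained by removing the bottom box of the column with index $\lambda_i$. Define sets of monomials by $\B_\emptyset=\{1\}$ and
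\[
\B_\lambda=\bigcup_{i=1}^{\len(\lambda)}X_n^{i-1}\B_{\lambda^{(i)}} .
\]
\end{definition}

By induction, $|\B_\lambda|=n!/\prod_i\lambda_i!$. The next lemma is essentially contained in \cite{GP}. We include the proof because we need it over $\Z$.

\begin{lemma}\label{lem:GP}
Let $\lambda\vdash n$.
\begin{enumerate}
\item[i)] The set $\B_\lambda$ spans $\Z[X]/J_\lambda$.
\item[ii)] Every $m\in\B_\lambda$ divides $X^T$ for some standard $\lambda$-tableau $T$.
\item[iii)] Every $m\in\B_{(1^n)}$ with $\deg m<\len(\lambda)$ belongs to $\B_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, and write $\ell=\len(\lambda)$ and $t_k=t_k(\lambda)$.

We start with i). Let $S\subset\{1,\ldots,n-1\}$ have $n-1-k$ elements. For $r>t_k$ we have
\begin{equation}\label{eq:e}
e_r(S)+X_ne_{r-1}(S)=e_r(S\cup\{n\})\in J_\lambda .
\end{equation}
Hence $X_n^je_{t_k}(S)\equiv\pm e_{t_k+j}(S)$ modulo $J_\lambda$ for all $j\geq0$. For $k=0$ and $j=\ell>t_1$ this gives $X_n^\ell\in J_\lambda$. It is therefore enough to show that $X_n^{i-1}J_{\lambda^{(i)}}\subset J_\lambda+\langle X_n^i\rangle$ for $i\leq\ell$. Consider a generator $e_r(S)$ of $J_{\lambda^{(i)}}$. If $r>t_k$, we use \eqref{eq:e}. Otherwise $r=t_k$ and $k\geq\lambda_i$. Then $\lambda^\perp_{k+1}<i$, so $r+i-1>t_{k+1}$, and $X_n^{i-1}e_r(S)\equiv\pm e_{r+i-1}(S)\equiv0$.

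For ii), let $m\in X_n^{i-1}\B_{\lambda^{(i)}}$. We complete the tableau given by induction by writing $n$ in the removed box, whose row has index at least $i$.

For iii), we may assume $\lambda\neq(1^n)$. Write $m=X_n^{i-1}m'$ with $m'\in\B_{(1^{n-1})}$. Then $i\leq\ell$. Since $\len(\lambda^{(1)})=\ell$ and $\len(\lambda^{(i)})\geq\ell-1$, we have $\deg m'<\len(\lambda^{(i)})$, so $m'\in\B_{\lambda^{(i)}}$.
\end{proof}

For every $m\in\B_\lambda$ we fix a tableau $T_m$ as in ii), and put $u_m=X^{T_m}/m$. When $T$ is standard, $X^T$ is the smallest monomial whose exponents are distinct within each column, and $\kappa_T$ kills the monomials without this property. Hence
\begin{equation}\label{eq:tri}
\partial_{T_m}(u_mm)=1,\qquad \partial_{T_m}(u_mm')=0\ \text{ for all monomials }m'<m .
\end{equation}
A similar triangularity with respect to the columns is used by Carlsson and Chou \cite{CC} for another basis.

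\section{Limits of orbits}\label{sec:limits}

Fix $\lambda\vdash n$ of length $\ell$, and new variables $Z_1,\ldots,Z_\ell$.

\begin{definition}
The \emph{generic orbit} $\Omega_\lambda$ is the set of $n$-tuples in which each $Z_i$ occurs $\lambda_i$ times. We denote by $A_\lambda\subset L[Z]$ the ring of polynomials invariant under the exchange of $Z_i$ and $Z_j$ whenever $\lambda_i=\lambda_j$.
\end{definition}

Note that $|\Omega_\lambda|=|\B_\lambda|$. The ring $A_\lambda$ is a polynomial ring on $\ell$ generators, namely the elementary symmetric polynomials in each group of exchangeable variables.

A $\lambda$-tableau $T$ defines $z_T=(Z_{r_T(1)},\ldots,Z_{r_T(n)})\in\Omega_\lambda$. The element $\delta=\spe_T(z_T)$ does not depend on $T$, and it is not a zero divisor in $L[Z]$. Suppose that $z\in\Omega_\lambda$ and $\spe_T(z)\neq0$. Then $Z_1$ occurs once in each of the $\lambda_1$ columns of $T$, then $Z_2$ occurs once in each of the $\lambda_2$ columns that are not yet full, and so on. Thus $z\in C_Tz_T$. We can therefore write $\spe_T(z)=\epsilon_T(z)\delta$, where $\epsilon_T(\sigma z_T)=\epsilon(\sigma)$ for $\sigma\in C_T$, and $\epsilon_T=0$ outside $C_Tz_T$. We set $\varphi_T(P)=(\partial_TP)(z_T)$, so that
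\begin{equation}\label{eq:phi}
\delta\,\varphi_T(P)=\sum_{z\in\Omega_\lambda}\epsilon_T(z)P(z).
\end{equation}

\begin{lemma}\label{lem:ev}
The graded map $g\mapsto g(z_T)$ sends $L[X]^{C_T}$ onto $A_\lambda$. If $g$ is in its kernel, then $g\spe_T\in I^{\spe}_{\lhd\lambda}$.
\end{lemma}

\begin{proof}
First let $L=\Z$. The image is generated by the coefficients of the polynomials $q_j=\prod_{i:\lambda_i\geq j}(Y-Z_i)$, and $A_\lambda$ is generated by the coefficients of the quotients $q_j/q_{j+1}$. These two rings agree because the $q_j$ are monic.

If $g(z_T)=0$, then $g$ vanishes on $C_Tz_T$, so $g\spe_T$ vanishes on $\Omega_\lambda$, and hence at all points of type $\lambda$. By (S1), it vanishes at every point of $\Q^n$ whose type is not strictly dominated by $\lambda$. By (S2), its division by the Specht polynomials of the shapes $\mu\lhd\lambda$ leaves no remainder. Their leading coefficients are $\pm1$, so the division takes place in $\Z[X]$.

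Since $A_\lambda$ is a free $\Z$-module, the surjection splits. Its kernel thus commutes with extension of scalars, and the general case follows.
\end{proof}

Next we interpolate on the generic orbit. The point is that no denominators appear.

\begin{proposition}\label{prop:interp}
For every $P\in L[X]$ there are unique $c_m(P)\in L[Z]$, $m\in\B_\lambda$, such that
\begin{equation}\label{eq:interp}
P(z)=\sum_{m\in\B_\lambda}c_m(P)\,m(z)\qquad\text{for all }z\in\Omega_\lambda .
\end{equation}
They lie in $A_\lambda$ and satisfy
\begin{equation}\label{eq:system}
\varphi_{T_m}(u_mP)=c_m(P)+\sum_{m'>m}\varphi_{T_m}(u_mm')\,c_{m'}(P).
\end{equation}
The map $c_m$ is linear, defined over $\Z$, and homogeneous of degree $-\deg m$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:interp} holds, with coefficients in $L[Z]$ or, when $L=\Z$, in $\Q(Z)$. Multiply it by $\epsilon_{T_m}(z)u_m(z)$ and sum over $z$. By \eqref{eq:phi} and \eqref{eq:tri} we obtain \eqref{eq:system}. This system is unitriangular, which proves uniqueness. In particular the square matrix $(m(z))_{m,z}$ is invertible over $\Q(Z)$, so for $P\in\Z[X]$ the coefficients exist in $\Q(Z)$. The maps $\varphi_T$ take values in $A_\lambda$ by Lemma~\ref{lem:ev}. Descending induction on $m$ in \eqref{eq:system} now shows that $c_m$ takes values in $A_\lambda$ and has degree $-\deg m$. Existence over $L$ follows by extension of scalars.
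\end{proof}

By uniqueness, $c_m(m)=1$ and $c_m(m')=0$ for distinct $m,m'\in\B_\lambda$. Uniqueness also gives, for $Q\in L[X]$ and $\sigma\in S_n$,
\begin{equation}\label{eq:mult}
c_m(Q\cdot\sigma P)=\sum_{m'\in\B_\lambda}c_m(Q\cdot\sigma m')\,c_{m'}(P).
\end{equation}

\begin{definition}
An \emph{$L$-point} $a$ of $A_\lambda$ is an $L$-algebra map $A_\lambda\to L$, written $h\mapsto h(a)$. For instance, every $a\in L^\ell$ defines one by evaluation. We set
\[
J_\lambda(a)=\{P\in L[X]:\ c_m(P)(a)=0\text{ for all }m\in\B_\lambda\}.
\]
\end{definition}

The next statement shows that these ideals form a flat family whose general member is the ideal of an orbit. We therefore call them \emph{limits of orbits of type $\lambda$}.

\begin{proposition}\label{prop:family}
Let $a$ be an $L$-point of $A_\lambda$.
\begin{enumerate}
\item[i)] The set $J_\lambda(a)$ is a symmetric ideal, and $\B_\lambda$ is a basis of $L[X]/J_\lambda(a)$. The coordinates of $P$ in this basis are the $c_m(P)(a)$.
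\item[ii)] If $Q\in A_\lambda[X]$ vanishes on $\Omega_\lambda$, then its specialization at $a$ lies in $J_\lambda(a)$.
\item[iii)] If $L$ is a field and $a\in L^\ell$ has distinct coordinates, then $J_\lambda(a)$ is the ideal of the orbit in which each $a_i$ occurs $\lambda_i$ times.
\item[iv)] We have $J_\lambda(0)=J_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion i) follows from \eqref{eq:mult} and the values $c_m(m')$. For ii), write $Q=\sum_jh_jQ_j$ with $h_j\in A_\lambda$ and $Q_j\in L[X]$. Uniqueness gives $\sum_jh_jc_m(Q_j)=0$, and we specialize. In iii), the ideal of the orbit contains $J_\lambda(a)$ by \eqref{eq:interp}, and it has the same codimension.

For iv), let $|S|=n-k$ and $q=\prod_i(Y-Z_i)^{\max(\lambda_i-k,0)}\in A_\lambda[Y]$. This monic polynomial has degree $n-k-t_k(\lambda)$, and it divides $\prod_{j\in S}(Y-z_j)$ for every $z\in\Omega_\lambda$. So the coefficients of the remainder of $\prod_{j\in S}(Y-X_j)$ modulo $q$ vanish on $\Omega_\lambda$. At $Z=0$ they are the $\pm e_r(S)$ with $t_k(\lambda)<r\leq|S|$. Hence $J_\lambda\subset J_\lambda(0)$ by ii). Equality follows from i) and Lemma~\ref{lem:GP}.
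\end{proof}

The ideal of an orbit of type $\lambda$ never contains $I^{\spe}_\lambda$. We now determine when this persists in the limit. The reversal of rows in the proof is the one James uses for the bilinear form on Specht modules \cite[Section 10]{Jam}.

\begin{proposition}\label{prop:gram}
Let $a\in\Kb^{\ell}$. Then $I^{\spe}_\lambda\subset J_\lambda(a)$ if and only if $p>0$ and at least $p$ of the pairs $(\lambda_i,a_i)$ coincide.
\end{proposition}

\begin{proof}
By \eqref{eq:interp}, \eqref{eq:phi} and \eqref{eq:system}, an ideal is contained in $J_\lambda(a)$ if and only if $\varphi_T(P)(a)=0$ for all its elements $P$ and all $\lambda$-tableaux $T$. So we have to decide whether all the polynomials
\begin{equation}\label{eq:gram}
\varphi_T(g\spe_U)=\sum_{z\in\Omega_\lambda}\epsilon_T(z)\epsilon_U(z)g(z)
\end{equation}
vanish at $a$, where $g\in\Kb[X]$ and $T,U$ have shape $\lambda$.

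Suppose that $p$ of the pairs coincide, and let $\tau$ permute the corresponding variables $Z_i$ cyclically. All orbits of $\tau$ on $\Omega_\lambda$ have $p$ elements. Since $\tau\delta=\pm\delta$, the product $\epsilon_T\epsilon_U$ is constant on each orbit. So is the value of $g(z)$ at $a$. Hence \eqref{eq:gram} vanishes at $a$.

Suppose now that the condition fails, and let $U$ be obtained from $T$ by reversing each row. Then $z_U=z_T$. An entry in a row of length $r$ has column indices in $T$ and $U$ adding up to $r+1$. Thus $H=C_T\cap C_U$ consists of the elements of $C_T$ which preserve row lengths. Let $\epsilon_T(z)\epsilon_U(z)\neq0$. The $\lambda_i$ indices $k$ with $z_k=Z_i$ occupy the columns $1,\ldots,\lambda_i$ in both tableaux, so the lengths of their rows have average $\lambda_i$. Starting with the longest rows and going down, we see that these lengths all equal $\lambda_i$. Hence $z\in Hz_T$, and \eqref{eq:gram} equals $\sum_{\sigma\in H}g(\sigma z_T)$.

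Let $x\in\Kb^n$ be the specialization of $z_T$ at $a$. Choose $g$ equal to $1$ at $x$ and to $0$ on the rest of the orbit of $x$. The value of the sum at $a$ is then the order of the stabilizer of $x$ in $H$. This is a product of factorials of multiplicities of pairs $(\lambda_i,a_i)$, so it is nonzero in $\K$.
\end{proof}

\section{The Specht polynomials of a symmetric ideal}\label{sec:main}

We first attach to a symmetric ideal the equations of the limits of orbits that lie in its zero scheme.

\begin{definition}
The \emph{$\lambda$-content} of a symmetric ideal $I\subset L[X]$ is the ideal $\cont_\lambda(I)\subset A_\lambda$ generated by the $c_m(P)$, for $P\in I$ and $m\in\B_\lambda$.
\end{definition}

So $I\subset J_\lambda(a)$ exactly when $\cont_\lambda(I)$ vanishes at $a$. If $I$ is generated by the orbits of polynomials $P_j$, then \eqref{eq:mult} shows that the $c_m(P_j)$ generate $\cont_\lambda(I)$.

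\begin{example}
For $\lambda=(2,1)$ we have $\B_\lambda=\{1,X_2,X_3\}$, and $X_3^2=(Z_1+Z_2)X_3-Z_1Z_2$ on $\Omega_\lambda$. The $\lambda$-content of $\langle X_1^2,X_2^2,X_3^2\rangle$ is thus $\langle Z_1+Z_2,Z_1Z_2\rangle$. The ideal $\langle X_1,X_2,X_3\rangle$ has the same zeros, but its $\lambda$-content is the unit ideal.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $I\subset\K[X]$ be a symmetric ideal and let $\lambda\vdash n$ be $p$-regular. The following are equivalent:
\begin{enumerate}
\item[i)] $I^{\spe}_\lambda\subset I$;
\item[ii)] $I\not\subset J_\mu(a)$ for all $\mu\trianglelefteq\lambda$ and all $a\in\Kb^{\len(\mu)}$;
\item[iii)] $1\in\cont_\mu(I)$ for all $\mu\trianglelefteq\lambda$.
\end{enumerate}
If $\lambda$ is not $p$-regular, then ii) and iii) are still equivalent and imply i), but $I=I^{\spe}_\lambda$ does not satisfy them.
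\end{theorem}

The main step holds over any ring.

\begin{proposition}\label{prop:key}
Let $I\subset L[X]$ be a symmetric ideal and $T$ a $\lambda$-tableau.
\begin{enumerate}
\item[i)] We have $\cont_\lambda(I)=\varphi_T(I)$.
\item[ii)] If $g\in L[X]^{C_T}$ and $g(z_T)\in\cont_\lambda(I)$, then $g\spe_T\in I+I^{\spe}_{\lhd\lambda}$.
\item[iii)] If $1\in\cont_\mu(I)$ for all $\mu\trianglelefteq\lambda$, then $I^{\spe}_\lambda\subset I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\varphi_{\sigma T}(\sigma P)=\varphi_T(P)$, the set $\varphi_T(I)$ does not depend on $T$. Since $\varphi_T(gP)=g(z_T)\varphi_T(P)$ for $g\in L[X]^{C_T}$, it is an ideal of $A_\lambda$ by Lemma~\ref{lem:ev}. Hence it contains $\cont_\lambda(I)$, by \eqref{eq:system}. Conversely, \eqref{eq:phi} and \eqref{eq:interp} give $\varphi_T(P)=\sum_mc_m(P)\varphi_T(m)$. This proves i).

For ii), choose $Q\in I$ with $\varphi_T(Q)=g(z_T)$. The invariant polynomial $g-\partial_TQ$ vanishes at $z_T$, so Lemma~\ref{lem:ev} gives
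\begin{equation}\label{eq:step}
g\spe_T-\kappa_TQ=(g-\partial_TQ)\spe_T\in I^{\spe}_{\lhd\lambda},
\end{equation}
and $\kappa_TQ\in I$. Finally, iii) follows from ii) with $g=1$, by induction on the dominance order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $\K[Z]$ is finite over $A_\mu$. By lying over and Hilbert's Nullstellensatz, an ideal of $A_\mu$ is proper if and only if it vanishes at some $a\in\Kb^{\len(\mu)}$. So ii) and iii) are equivalent, and they imply i) by Proposition~\ref{prop:key}.

Let $\lambda$ be $p$-regular and assume i). By Proposition~\ref{prop:gram}, some $\spe_T$ of shape $\lambda$ lies outside $J_\lambda(0)=J_\lambda$. For $\mu\trianglelefteq\lambda$ we have $J_\mu\subset J_\lambda$, so $\spe_T\notin J_\mu(0)$. Thus one of the coefficients $c_m(\spe_T)\in\cont_\mu(I)$, $m\in\B_\mu$, does not vanish at $0$. It is homogeneous, hence a nonzero constant. This proves iii).

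If $\lambda$ is not $p$-regular, then $I^{\spe}_\lambda\subset J_\lambda(0)$ by Proposition~\ref{prop:gram}.
\end{proof}

We turn to the setting of \cite{MRV}, where only a leading form is given. Here the answer is the same for all fields and all partitions.

\begin{theorem}\label{thm:leading}
Let $F\in\K[X]$ be a nonzero homogeneous polynomial and $\lambda\vdash n$. The following are equivalent:
\begin{enumerate}
\item[i)] $F\notin J_\lambda$;
\item[ii)] there are a $\lambda$-tableau $T$, a monomial $u$ and $\gamma\in\K^*$ such that $\kappa_T(uP)=\gamma\spe_T$ for every $P$ with leading form $F$;
\item[iii)] every symmetric ideal of $\K[X]$ which contains a polynomial with leading form $F$ contains $I^{\spe}_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i), and take the largest $m\in\B_\lambda$ with $c_m(F)(0)\neq0$. By \eqref{eq:system}, the homogeneous polynomial $\partial_{T_m}(u_mF)$ does not vanish at $0$, so it is a constant $\gamma\neq0$. For degree reasons $\partial_{T_m}(u_m(P-F))=0$. This gives ii), which clearly implies iii).

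Now let $F\in J_\lambda$. For each integer $r$ occurring $k_r\geq 1$ times in $\lambda$, choose a monic separable polynomial of degree $k_r$ over $\K$: a split one if $\K$ is infinite, an irreducible one otherwise. Let the $a_i$ with $\lambda_i=r$ be its roots. The elements of $A_\lambda$ take values in $\K$ at $a$, so
\[
P=F-\sum_{m\in\B_\lambda}c_m(F)(a)\,m
\]
lies in the symmetric ideal $\K[X]\cap J_\lambda(a)$. If $\deg m\geq\deg F$, then $c_m(F)$ is a constant which vanishes at $0$. Hence $P$ has leading form $F$. By Proposition~\ref{prop:gram}, the ideal does not contain $I^{\spe}_\lambda$, so iii) fails.
\end{proof}

\begin{remark}
Let us recover \cite[Theorem 2]{MRV}. Suppose that $F$ has degree $d$, involves at most $n-d$ variables, and contains $m=X_1^{k_1}\cdots X_l^{k_l}$. Form $l$ disjoint columns, the $i$th one consisting of $k_i$ indices absent from $F$ followed by $i$, and complete them by columns of length one to a tableau $T$. Let $u=X^T/m$. In any other monomial $m'$ of $F$ some $X_i$ has exponent less than $k_i$, so $\kappa_T(um')=0$. Hence ii) holds for the shape of $T$, and i) then holds for all shapes it dominates. These are the shapes obtained in \cite{MRV}.

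Theorem~\ref{thm:leading} gives more even for sparse forms. For $F=X_1^2X_2^2$ and $n\geq6$, the shape above is $(n-4,2,2)$. But $F$ also divides $X^T$ for a tableau of shape $(n-3,1,1,1)$. So ii) holds for this shape, which is not dominated by the first one.
\end{remark}

We finish this section with degree bounds. Let $I\subset\K[X]$ be generated by the orbits of finitely many polynomials $P_j$ of degree at most $d$. Denote by $I_{[k]}$ the span of the products $Q\cdot\sigma P_j$ of degree at most $k$.

\begin{theorem}\label{thm:degree}
Let $n\geq2$ and $d\geq3$. Assume that $I$ and $\lambda$ satisfy condition iii) of Theorem~\ref{thm:main}, which for $p$-regular $\lambda$ means that $I^{\spe}_\lambda\subset I$. Then for every $\lambda$-tableau $T$,
\[
\spe_T\in I_{[\deg\spe_T+d^{d+1}n]} .
\]
In particular, if $I$ has no zero in $\Kb^n$, then $1\in I_{[d^{d+1}n]}$.
\end{theorem}

We first treat all partitions with more than $d$ parts at once. For the shape $(1^n)$, Proposition~\ref{prop:interp} is the classical expansion
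\begin{equation}\label{eq:artin}
P_j=\sum_{m\in\B_{(1^n)}}g_{j,m}\,m,
\end{equation}
where $g_{j,m}$ is symmetric of degree at most $d-\deg m$. In particular, $g_{j,m}\in\K[e_1,\ldots,e_d]$.

\begin{proposition}\label{prop:long}
If $\len(\lambda)>d$, then $g_{j,m}\spe_T\in I_{[b(\lambda)+d-\deg m]}$ for all $j$, all $m$ and all $\lambda$-tableaux $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:GP}, the monomials $m$ with $g_{j,m}\neq0$ belong to $\B_\lambda$. We use descending induction on these monomials. With $T_m$ and $u_m$ taken for the shape $\lambda$, equation \eqref{eq:tri} gives
\[
g_{j,m}\spe_{T_m}=\kappa_{T_m}(u_mP_j)-\sum_{m'>m}\partial_{T_m}(u_mm')\,g_{j,m'}\spe_{T_m}.
\]
Here $\deg u_m=b(\lambda)-\deg m$, and $\partial_{T_m}(u_mm')$ is zero or of degree $\deg m'-\deg m$. This proves the claim for $T_m$. Since $g_{j,m}$ is symmetric, it follows for every $T$ by permuting the variables.
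\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We use Koll\'ar's theorem \cite{Kol}: if $d\geq 3$ and polynomials $f_i$ of degree at most $d$ in at most $d$ variables generate the unit ideal, then $1=\sum h_if_i$ with $\deg h_i\leq d^d$. If the $f_i$ lie in a ring $A_\mu$, the $h_i$ can be taken in $A_\mu$. Indeed, $\K[Z]$ has a homogeneous $A_\mu$-basis containing $1$, and we may project.

Put $D=d^d+d$. For $\mu\trianglelefteq\lambda$, let $\eta(\mu)\geq0$ be minimal such that $I_{[b(\mu)+\eta(\mu)]}$ contains the Specht polynomials of shape $\mu$.

Suppose first that $\len(\mu)>d$. As $1\in\cont_{(1^n)}(I)$, the $g_{j,m}$ generate the unit ideal of $\K[e_1,\ldots,e_n]$, and hence that of $\K[e_1,\ldots,e_d]$. This graded ring is isomorphic to $A_{(1^d)}$. So $1=\sum h_{j,m}g_{j,m}$ with $\deg h_{j,m}\leq d^d$, and Proposition~\ref{prop:long} yields $\eta(\mu)\leq D$.

Suppose now that $\len(\mu)\leq d$, and let $T$ have shape $\mu$. By \eqref{eq:system}, the unit ideal $\cont_\mu(I)$ is generated by the $\varphi_{T_m}(u_mP_j)$. These polynomials have degree at most $d$, and they belong to $\varphi_T(I_{[b(\mu)+d]})$. We apply Koll\'ar's theorem and lift the multipliers to $\K[X]^{C_T}$ by Lemma~\ref{lem:ev}. This gives $Q\in I_{[b(\mu)+D]}$ with $\varphi_T(Q)=1$. By \eqref{eq:step}, the polynomial $\spe_T-\kappa_TQ$ lies in the homogeneous ideal $I^{\spe}_{\lhd\mu}$. It is therefore a sum of multiples of Specht polynomials of shapes $\nu\lhd\mu$, each summand having degree at most $b(\mu)+D$. Hence
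\[
\eta(\mu)\leq D+\max_{\nu\lhd\mu}\eta(\nu),
\]
where an empty maximum is $0$.

A partition with at most $d$ parts satisfies $0\leq b(\mu)\leq(d-1)n/2$, because its parts decrease. A chain of such partitions thus has at most $(d-1)n/2+1$ elements. We conclude that
\[
\eta(\lambda)\leq D\Bigl(\frac{(d-1)n}{2}+2\Bigr)\leq\frac{10}{9}d^d\cdot\frac{2}{3}dn\leq d^{d+1}n .
\]
The last assertion is the case of the $p$-regular partition $(n)$, for which $\spe_T=1$.
\end{proof}

\begin{remark}
The linear growth in $n$ cannot be improved, as the classical subset sum example shows (see \cite{IPS}). Let $p=0$ and consider the $X_i^2-X_i$ together with $e_1+1$. In any certificate, the multiplier of $e_1+1$ equals $1/(e_1+1)$ on $\{0,1\}^n$. Its alternating sum over this cube is $\sum_k(-1)^k\binom nk\frac1{k+1}=\frac1{n+1}\neq0$, so its degree is at least $n$.
\end{remark}

\section{Applications}\label{sec:appl}

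\subsection{Solutions of symmetric systems}\label{ssec:points}

Let $I\subset\K[X]$ be generated by the orbits of polynomials $P_j$ of degree at most $d$, where $1\leq d<n$. Let $\widetilde I\subset\K[X]$ be generated by the symmetric polynomials $g_{j,m}$ of \eqref{eq:artin}. Let $\theta=(n-d,1,\ldots,1)\vdash n$. The zeros of $I^{\spe}_\theta$ are the points with at most $d$ distinct coordinates. We show that $I$ and $\widetilde I$ agree away from these points. For systems of $n$ polynomials that are permuted like the variables, related reductions by divided differences appear in \cite{FS,BK}.

\begin{theorem}\label{thm:structure}
We have $\widetilde I\cdot I^{\spe}_\theta\subset I\subset\widetilde I$. If $p=0$, then moreover
\[
I=\widetilde I\cap(I+I^{\spe}_\theta).
\]
\end{theorem}

\begin{proof}
The inclusions follow from Proposition~\ref{prop:long} and \eqref{eq:artin}. Let $p=0$. The ideal $I^{\spe}_\theta$ is generated by the maximal minors of a Vandermonde matrix of size $(d+1)\times n$, and it has the expected height $n-d$. So $\K[X]/I^{\spe}_\theta$ is Cohen--Macaulay of dimension $d$, see \cite{WY}. If $e_1,\ldots,e_d$ vanish at a point of $\Kb^n$ with at most $d$ distinct coordinates, then so do the first $d$ power sums, and a Vandermonde determinant shows that the point is $0$. Hence $e_1,\ldots,e_d$ is a homogeneous system of parameters, and $\K[X]/I^{\spe}_\theta$ is finite and free over $\K[e_1,\ldots,e_d]$.

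It follows that $I^{\spe}_\theta$ is a direct summand of $\K[X]$ over this ring, which contains the generators of $\widetilde I$. Therefore $\widetilde I\cap I^{\spe}_\theta=\widetilde I\cdot I^{\spe}_\theta\subset I$, and $\widetilde I\cap(I+I^{\spe}_\theta)=I+(\widetilde I\cap I^{\spe}_\theta)=I$.
\end{proof}

For instance, if the leading form of some $P_j$ is not in $\langle e_1,\ldots,e_n\rangle$, then some $g_{j,m}$ is a nonzero constant, and every zero of $I$ has at most $d$ distinct coordinates. This was shown in \cite{MRV} for sparse leading forms. With no assumption on the generators, we get the following.

\begin{corollary}
Let $V\subset\Kb^n$ be the zero set of $I$.
\begin{enumerate}
\item[i)] If $V$ is not empty, it contains a point with at most $d+1$ distinct coordinates. If $p=0$, it contains a point with at most $d$ distinct coordinates.
\item[ii)] Every irreducible component of $V$ has dimension at most $d$ or at least $n-d$.
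\end{enumerate}
\end{corollary}

\begin{proof}
Let $x\in V$ have more than $d$ distinct coordinates. By Theorem~\ref{thm:structure} it is a zero of $\widetilde I$. So $V$ contains the whole fiber through $x$ of the map $(e_1,\ldots,e_d)\colon\Kb^n\to\Kb^d$. Every fiber contains a point of the form $(y_1,\ldots,y_d,0,\ldots,0)$. If $p=0$, every fiber also contains a zero of $I^{\spe}_\theta$, by the freeness established above. This proves i). A component of dimension greater than $d$ contains such a point $x$ lying on no other component. The fiber has dimension at least $n-d$ at $x$, which proves ii).
\end{proof}

The bounds in i) cannot be lowered in general. A general fiber of $(e_1,\ldots,e_d)$ has no point with fewer than $d$ distinct coordinates, for dimension reasons. If $p$ divides $n$, every zero of $e_1-1$ has at least two distinct coordinates.

\begin{remark}
For $\len(\mu)>d$, Lemma~\ref{lem:GP} and \eqref{eq:artin} show that $\cont_\mu(I)$ is generated by the $g_{j,m}(z_T)$. It is thus the unit ideal as soon as $\cont_{(1^n)}(I)$ is. So condition iii) of Theorem~\ref{thm:main} only has to be checked for $(1^n)$ and for the partitions with at most $d$ parts. For fixed $d$, this amounts to polynomially many systems of degree at most $d$ in at most $d$ unknowns.
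\end{remark}

\subsection{Isotypic components and invariant Hilbert schemes}\label{ssec:hilb}

In this subsection $p=0$. The Specht polynomials of shape $\lambda$ span a copy of the irreducible module $S^\lambda$, and the $\lambda$-isotypic component of $\K[X]$ is contained in $I^{\spe}_\lambda$ \cite[Section 5.2]{MRV}. So $S^\lambda$ is absent from $\K[X]/I$ exactly when $I^{\spe}_\lambda\subset I$, and Theorem~\ref{thm:main} gives the complete list of the modules that occur.

\begin{corollary}
Let $I\subset\K[X]$ be a symmetric ideal. Then $S^\lambda$ occurs in $\K[X]/I$ if and only if $I\subset J_\mu(a)$ for some $\mu\trianglelefteq\lambda$ and some $a\in\Kb^{\len(\mu)}$.
\end{corollary}

Let $M^\lambda$ be the permutation module on $\Omega_\lambda$, and let $\mathcal H_\lambda$ be its invariant Hilbert scheme. The points of $\mathcal H_\lambda$ over a $\K$-algebra $L$ are the symmetric ideals $I\subset L[X]$ such that $L[X]/I$ is a finitely generated projective $L$-module with all fibers isomorphic to $M^\lambda$. Debus and Kretschmer \cite[Section 3.1]{DK} ask whether $\mathcal H_\lambda$ is an affine space of dimension $\len(\lambda)$. They prove this when $\len(\lambda)\in\{1,2,n\}$, and they prove irreducibility for hooks.

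\begin{theorem}\label{thm:hilb}
For every $\lambda\vdash n$, the map $a\mapsto J_\lambda(a)$ is an isomorphism from $\Spec A_\lambda\simeq\mathbb A^{\len(\lambda)}$ onto $\mathcal H_\lambda$.
\end{theorem}

\begin{proof}
The construction commutes with extension of scalars, so it suffices to show that it is a bijection on $L$-points for every $\K$-algebra $L$. The module $L[X]/J_\lambda(a)$ is free, and $\sigma\in S_n$ acts on it with trace $\sum_mc_m(\sigma m)(a)$. Each $c_m(\sigma m)$ has degree $0$, so the trace is an integer independent of $a$. By Proposition~\ref{prop:family}~iii), it is the character of $M^\lambda$. Thus $J_\lambda(a)\in\mathcal H_\lambda(L)$.

Conversely, let $I\in\mathcal H_\lambda(L)$ and $B=L[X]/I$. For any tableau $U$, the element $\kappa_U/|C_U|$ is idempotent, so $\kappa_UB$ is projective of rank $\dim\kappa_UM^\lambda$. This rank is $0$ if the shape of $U$ does not dominate $\lambda$, and it is $1$ if the shape is $\lambda$ \cite[Section 4]{Jam}. Since $\spe_U=\kappa_UX^U$, the first case gives $I^{\spe}_{\lhd\lambda}\subset I$.

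Let $T$ have shape $\lambda$. The map $g\mapsto g\spe_T$ sends $L[X]^{C_T}$ onto $\kappa_TB$. We claim that $g\spe_T\in I$ if and only if $g(z_T)\in\cont_\lambda(I)$. One direction is Proposition~\ref{prop:key}~ii), and the other follows from $\varphi_T(g\spe_T)=|C_T|\,g(z_T)$. Hence the $L$-algebra $A_\lambda/\cont_\lambda(I)$ is isomorphic to $\kappa_TB$ as a module. An $L$-algebra which is projective of rank one equals $L$. So there is exactly one $L$-point $a$ with $I\subset J_\lambda(a)$. The surjection $B\to L[X]/J_\lambda(a)$ is between projective modules of the same rank, and therefore $I=J_\lambda(a)$.
\end{proof}

\section{Concluding remarks and open questions}

For $p$-regular $\lambda$, Theorem~\ref{thm:main} decides the inclusion $I^{\spe}_\lambda\subset I$ for every symmetric ideal. Over $\Kb$, a failure of the inclusion is then always witnessed by an ideal of codimension at most $n!$. For the other partitions we give no criterion for the inclusion itself, and Appendix~\ref{app} shows that no such bound exists. We do not know whether, for these partitions, the inclusion alone implies a degree bound as in Theorem~\ref{thm:degree}. We also do not know the optimal dependence on $d$ in that theorem.

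It is natural to look for exact criteria in the settings of \cite{DMRV} and \cite{ERV}. For several sets of variables, the first difficulty is that a degenerating orbit has many possible limits with the same support.

\appendix

\section{Partitions which are not $p$-regular}\label{app}

One might hope to extend Theorem~\ref{thm:main} to all partitions by replacing the $J_\mu(a)$ with other ideals of bounded codimension. This is impossible.

\begin{proposition}\label{prop:unbounded}
Let $\K$ be algebraically closed and suppose that $\lambda$ is not $p$-regular. For every $N\geq2$ there is a symmetric ideal $I\subset\K[X]$ such that $I^{\spe}_\lambda\not\subset I$, while $I^{\spe}_\lambda\subset I'$ for every ideal $I'\supset I$ with $\dim_\K\K[X]/I'\leq N$.
\end{proposition}

\begin{proof}
Let $E$ index $p$ equal parts of $\lambda$. Put $L=\K[s]$ and $f=Y^p-s^NY-s$. Let the $a_i$ with $i\in E$ be the roots of $f$ in an algebraic closure of $\K(s)$, and let the other $a_i$ be distinct elements of $\K^*$. The elements of $A_\lambda$ are symmetric in the $Z_i$ with $i\in E$, so $a$ defines an $L$-point. Consider the free $L$-module $B=L[X]/J_\lambda(a)$ and a $\lambda$-tableau $T$.

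The polynomial $f$ is separable and has no root in $\K$. So the $a_i$ are distinct, and $\spe_T\neq0$ in $B$. Modulo $s^N$, the coordinates $c_m(\spe_T)(a)$ do not change if we replace $f$ by $Y^p-s$. That polynomial has $p$ equal roots, so the new coordinates vanish by Proposition~\ref{prop:gram}. Hence all Specht polynomials of shape $\lambda$ lie in $s^NB$. Choose $M$ with $\spe_T\notin s^MB$, put $\overline B=B/s^MB$, and let $I$ be the kernel of $\K[X]\to\overline B$. This ideal is symmetric and does not contain $\spe_T$.

We claim that the image $R$ of $\K[X]$ is all of $\overline B$. Let $q=\prod_{i\notin E}(Y-a_i)\in\K[Y]$. By Proposition~\ref{prop:family}~ii), we have $f(X_j)q(X_j)=0$ and $X_1\cdots X_n=\prod_ia_i^{\lambda_i}\in sL$ in $B$. The first relation reads
\[
w_j:=X_j^p\,q(X_j)=s\,(1+s^{N-1}X_j)\,q(X_j).
\]
By the second relation, each maximal ideal of $\overline B$ contains some $X_j$, and then it does not contain $(1+s^{N-1}X_j)q(X_j)$. So the elements $w_j\in R$ generate the nilpotent ideal $s\overline B$. Thus $\overline B=R+s\overline B=R+\sum_jw_j\overline B$, and iterating this equality gives $\overline B=R$.

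Now let $I'\supset I$ have codimension at most $N$. Then $\K[X]/I'$ is a quotient of $\overline B$ of dimension at most $N$. In this quotient $s$ is nilpotent, so $s^N=0$. Hence $I^{\spe}_\lambda\subset I'$.
\end{proof}

The conditions of Theorem~\ref{thm:main} nevertheless have an exact meaning for every partition: they say that the inclusion survives all infinitesimal perturbations of the generators.

\begin{proposition}
Let $I\subset\K[X]$ be generated by the orbits of polynomials $P_j$, and let $\lambda\vdash n$ be arbitrary. Condition ii) of Theorem~\ref{thm:main} holds if and only if, for every ring $L=\Kb[s]/\langle s^k\rangle$ and all $Q_j\in L[X]$ with $Q_j\equiv P_j$ modulo $s$, the symmetric ideal generated by the $Q_j$ contains the Specht polynomials of shape $\lambda$.
\end{proposition}

\begin{proof}
Assume ii), and let $\mu\trianglelefteq\lambda$. The $\mu$-content of the perturbed ideal is the unit ideal modulo the nilpotent element $s$, so it is the unit ideal. We conclude by Proposition~\ref{prop:key}.

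Conversely, suppose that $I\subset J_\mu(a)$ with $\mu\trianglelefteq\lambda$. Choose $v\in\Kb^{\len(\mu)}$ with distinct coordinates, and put $a'=a+sv$. The polynomials $Q_j=P_j-\sum_{m\in\B_\mu}c_m(P_j)(a')\,m$ lie in $J_\mu(a')$ and are congruent to the $P_j$ modulo $s$. Over $\Kb(s)$, the ideal $J_\mu(a')$ is that of an orbit of type $\mu$. By (S1), some $c_m(\spe_T)(a')\in\Kb[s]$ with $T$ of shape $\lambda$ is nonzero. It stays nonzero modulo $s^k$ for large $k$. Over $L$, the symmetric ideal $J_\mu(a')$ then contains the $Q_j$ but not $\spe_T$.
\end{proof}

\end{document}
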